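\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OU}{\Omega_U}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Manifolds with a simple action of a finite group]
{On the cobordism classification of manifolds with a simple action of a
finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action of a finite group $G$ on a stably complex manifold is called
\emph{simple} if its fixed submanifolds have positive codimension and trivial
normal bundles. Answering a question of Buchstaber and Novikov, Panov found
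the cobordism classes that contain a manifold with a simple action of $\Z/p$,
$p$ an odd prime. We find these classes for every finite group. If $G$ is an
abelian $p$-group of order $q$ and exponent $e$, the only obstructions are the
normal characteristic numbers modulo $p$ indexed by partitions with parts in
the progression $q-1+l\varphi(e)$, $l\ge1$, where $\varphi$ is Euler's
function. For all other groups there is no obstruction in positive
dimensions. For abelian $p$-groups we also determine the least dimension of a
fixed point set with trivial normal bundle that is compatible with given Chern
numbers modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this paper are closed, even-dimensional and stably complex.
An action of a finite group $G\ne1$ on $M$ is assumed to be smooth and to
preserve the complex structure in $TM\oplus\mathbb R^k$, the action on
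$\mathbb R^k$ being trivial. Manifolds need not be connected, and actions need
not be effective. The components $F$ of $M^G$ are called the \emph{fixed
submanifolds}. They are stably complex, and their normal bundles are complex
$G$-bundles. Such a bundle is \emph{trivial} if it is $G$-isomorphic to
$F\times V$ for a representation $V$, which may depend on $F$.

\begin{definition}
An action of $G$ is \emph{simple} if every fixed submanifold has positive
codimension and trivial normal bundle. The classes of manifolds with a simple
$G$-action form a graded ideal $S(G)$ in the complex cobordism ring $\OU$.
\end{definition}

The condition on the codimension only excludes components with trivial action,
which would make every class representable.

We compute $S(G)$ for all finite groups $G$ (Theorem~\ref{main}). The essential
case is that of an abelian $p$-group, where $p$ is any prime. Let $q$ be its
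order and $e$ its exponent, let $\varphi$ be Euler's function, and put
\begin{equation}\label{J}
  J=\{\,q-1+l\varphi(e)\ :\ l=1,2,\ldots\}.
\end{equation}
Then \emph{$\sigma\in S(G)$ if and only if the normal characteristic number
$\bar s_\omega(\sigma)$ is divisible by $p$ for every partition $\omega$ with
all parts in $J$.} Corollary~\ref{fgl} describes the same ideal by the
coefficients of the universal formal group law. If $G$ is not an abelian group
of prime power order, then every class of positive dimension contains a
manifold on which $G$ acts with finitely many fixed points.

For abelian $p$-groups we prove more. Theorem~\ref{dimension} gives the least
possible dimension of a fixed point set with trivial normal bundle when the
Chern numbers of the manifold are prescribed modulo $p$. For example, if
$n\ge q$ and $s_n(M^{2n})$ is prime to $p$, then such a fixed point set
satisfies the sharp inequality
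\begin{equation}\label{introbound}
  \tfrac12\dim M^G\ \ge\ n-\#\{g\in G:\ \varphi(\operatorname{ord}g)
  \text{ does not divide } n+1-q\}.
\end{equation}
Theorem~\ref{main} concerns the cobordism classes themselves, whereas
Theorem~\ref{dimension} concerns only their Chern numbers modulo $p$. We do
not determine the least dimension within a given integral class.

The problem for $G=\Z/p$ was posed by Buchstaber and Novikov~\cite{BN}. Conner
and Floyd~\cite{CF} had treated the actions in which the normal representation
depends only on the dimension of the fixed submanifold, and
Kasparov~\cite{Ka} had shown that there are no obstructions in positive
dimensions up to $4p-6$. Panov~\cite{P} solved the problem for odd $p$: the
obstructions are the numbers $s_\omega$ modulo $p$ with all parts of $\omega$
divisible by $p-1$. His proof uses the presentation of the bordism module of
$B\Z/p$. Ours is independent of it and contains his theorem as the case
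$q=e=p$. Actions of general cyclic groups were studied by cobordism methods by
Krichever~\cite{Kr}.

With no condition on the normal bundle, lower bounds for $\dim M^G$ were
obtained by tom Dieck~\cite{D} for cyclic $p$-groups and by Kosniowski and
Stong~\cite{KS} for $(\Z/2)^k$. Haution~\cite{H1,H2} recently found all such
bounds for diagonalizable groups acting on smooth projective varieties. In
particular, he described the classes of actions with isolated fixed
points~\cite[Corollary~5]{H2}. In that setting the right hand side
of~\eqref{introbound} is replaced by $\lfloor n/q\rfloor$, and the Chern
numbers modulo $p$ detect only the order of the group. For simple actions they
distinguish, for instance, $\Z/p^2$ from $(\Z/p)^2$.

We use the idea, found in~\cite{KS} and~\cite{H1}, of deforming characteristic
classes by polynomials that vanish at the weights. As in~\cite{H1}, we localize
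one subgroup of order $p$ at a time. The new ingredients are
Lemmas~\ref{cyclic} and~\ref{change}. The first says that the localization
equations need only be checked on cyclic groups of characters. The second says
that, for trivial normal bundles, these equations are unaffected by certain
changes of the genus.

\section{The fixed point data of an abelian $p$-group action and the
localization equations}

In this section and the next, $G$ is an abelian $p$-group of order $q>1$ and
exponent~$e$. Its character group $A$ is written additively.

For a partition $\omega=(i_1,\ldots,i_k)$ of $n$, the monomial symmetric
function of type $\omega$ in the Chern roots of the tangent bundle of $M^{2n}$
gives the characteristic number $s_\omega(M)$. The same function in the roots
of the stable normal bundle gives $\bar s_\omega(M)$. We write $s_n=s_{(n)}$,
so that $\bar s_{(n)}=-s_n$.

Let $R$ be a commutative $\F_p$-algebra. A series
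$f(x)=x+\sum_{i\ge1}r_ix^{i+1}$ over $R$ is called \emph{normalized}. It defines
a ring homomorphism $\psi_f\colon\OU\to R$, the genus
\begin{equation}\label{genus}
  \psi_f(M)=\Bigl\langle\prod_j\frac{x_j}{f(x_j)},[M]\Bigr\rangle
  =\sum_{\omega=(i_1,\ldots,i_k)}\bar s_\omega(M)\,r_{i_1}\cdots r_{i_k},
\end{equation}
where the $x_j$ are the tangent Chern roots.

For a subgroup $K\subset A$ let $G_K\subset G$ be the common kernel of the
characters in $K$. The character group of $G_K$ is $A/K$. Put
$$
  P_K=R[\beta_{\gamma,i}:\ 0\ne\gamma\in A/K,\ i\ge0],\qquad
  \beta_\gamma(z)=\sum_{i\ge0}\beta_{\gamma,i}z^i .
$$
We call an element of $P_K$ \emph{short} if it involves only the variables
$\beta_{\gamma,i}$ with $i<|K|$.

Let $G$ act on $M$. The normal bundle of a component $Z$ of $M^{G_K}$ is a sum
of eigenbundles $\nu_\gamma$, $0\ne\gamma\in A/K$. Denote the Chern roots of
$\nu_\gamma$ by $z_{\gamma,k}$ and those of $Z$ by $x_j$, and set
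$$
  X_K(M,f)=\sum_Z\Bigl\langle\prod_j\frac{x_j}{f(x_j)}
  \prod_{\gamma\ne0}\prod_k\beta_\gamma(z_{\gamma,k}),[Z]\Bigr\rangle\in P_K.
$$
Thus $X_A(M,f)=\psi_f(M)$. If the fixed submanifolds $F$ of $G$ have trivial
normal bundles, then
\begin{equation}\label{X0}
  X_0(M,f)=\sum_F\psi_f(F)\prod_{\gamma\ne0}
  \beta_{\gamma,0}^{\operatorname{rank}\nu_\gamma|_F},
\end{equation}
and this element is short.

Now let $K\subset L\subset A$, where $L/K$ is $\Z/p$ or $(\Z/p)^2$. A choice of
basis identifies each $v\in L/K$ with a linear form $t_v$ over $\F_p$ in one or
two variables, which we denote collectively by $t$. Choose a set-theoretic
section $s\colon A/L\to A/K$ with $s(0)=0$. Define a homomorphism of
$R$-algebras
$$
  \Lambda^f_{K,L}\colon P_K\to P_L[[t]][t_v^{-1}:v\ne0]
$$
by comparing the coefficients of the powers of $z$ in
\begin{equation}\label{Lambda}
  \beta_{s(\gamma)+v}(z)\mapsto\beta_\gamma(z+t_v)\quad(\gamma\ne0),\qquad
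  \beta_v(z)\mapsto\frac1{f(z+t_v)}\quad(v\ne0).
\end{equation}

\begin{definition}
An element $X\in P_0$ is \emph{$f$-admissible on a subgroup $B\subset A$} if
there are elements $X_K^f\in P_K$, one for each subgroup $K\subset B$, such that
$X_0^f=X$ and
\begin{equation}\label{adm}
  \Lambda^f_{K,L}X_K^f\in X_L^f+tP_L[[t]]
  \quad\text{whenever } K\subset L\subset B,\ |L/K|=p.
\end{equation}
\end{definition}

A different basis or section composes $\Lambda^f_{K,L}$ with substitutions of
the form $t\mapsto kt$ and $\beta_\gamma(z)\mapsto\beta_\gamma(z+kt)$, so
\eqref{adm} does not depend on these choices. The elements $X_K^f$ are
determined by $X$ and $f$. Admissibility and the elements $X^f_K$ are
compatible with homomorphisms of the ring $R$.

\begin{lemma}\label{loc}
For any $G$-manifold $M$ the element $X=X_0(M,f)$ is $f$-admissible on $A$, and
$X_K^f=X_K(M,f)$.
\end{lemma}

\begin{proof}
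Let $|L/K|=p$. The group $C=G_K/G_L\cong\Z/p$ has character group $L/K$ and
acts on $N=M^{G_L}$, with $N^C=M^{G_K}$. For $0\ne\gamma\in A/L$, tensor the
$G_K$-bundle $\nu_\gamma$ over $N$ with the inverse of the character
$s(\gamma)$. The result is a $C$-bundle $\nu'_\gamma$. In the definition of
$X_L(M,f)$ use the $C$-equivariant Chern roots of $N$ and of the bundles
$\nu'_\gamma$. Since $H^*(BC;\Z)=\Z[t]/(pt)$, equivariant integration over $N$
gives an element of $P_L[[t]]$ with constant term $X_L(M,f)$.

By the localization formula (see~\cite{AP}), after inverting $t$ this integral
equals the integral over $N^C$ of the restricted class divided by the
equivariant Euler class of $N^C$ in $N$. Over $N^C$ the bundle $\nu'_\gamma$
has the roots $z_{s(\gamma)+v,k}+t_v$, $v\in L/K$. The normal bundle of $N^C$
in $N$ has the roots $y=z_{v,k}+t_v$, $v\ne0$, and each of them contributes
$\frac y{f(y)}\cdot\frac1y$. Hence the integral is $\Lambda^f_{K,L}X_K(M,f)$.
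\end{proof}

\begin{lemma}\label{short}
If $X\in P_0$ is short and $f$-admissible on $B$, then $X^f_K$ is short for all
$K\subset B$.
\end{lemma}

\begin{proof}
Suppose that $X_K^f$ is short, $m=|K|$ and $|L/K|=p$. Consider the continuous
$R[[t]]$-algebra endomorphism of $P_L[[t]]$ given by
$$
  \beta_\gamma(z)\mapsto\beta_\gamma(z)
  -(z^p-t^{p-1}z)^m\sum_{i\ge0}\beta_{\gamma,pm+i}z^i,
$$
and extend it to $P_L((t))$. The polynomial $z^p-t^{p-1}z$ is invariant under
$z\mapsto z+t_v$ and divisible by $z$. So the endomorphism does not change
$\beta_\gamma(z+t_v)$ modulo $z^m$, and therefore it fixes
$\Lambda^f_{K,L}X_K^f$. Setting $t=0$, we see that $X_L^f$ is unchanged when all
$\beta_{\gamma,i}$ with $i\ge pm$ are replaced by zero. The lemma follows by
induction.
\end{proof}

\begin{lemma}\label{cyclic}
If $X\in P_0$ is $f$-admissible on every cyclic subgroup of $B$, then it is
$f$-admissible on $B$.
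\end{lemma}

\begin{proof}
We omit $f$ from the notation. By induction we may assume that $B$ is not
cyclic and that $X$ is admissible on all its proper subgroups. We must show that
the series $\Lambda_{L,B}X_L$, for the subgroups $L$ of index $p$ in $B$, have
no pole and have the same constant term. There are at least two such subgroups,
and any two of them meet in a subgroup $K$ with $B/K\cong(\Z/p)^2$. It therefore
suffices to fix such a $K$ and consider the subgroups $L$ containing it. Put
$Y=\Lambda_{K,B}X_K$, defined with a section $s$.

Let $0\ne v\in B/K$, let $L/K$ be generated by $v$, and complete $v$ to a basis
$u,v$. Expansion in powers of $t_v$ embeds the target of $\Lambda_{K,B}$ in
$P_B((t_u))((t_v))$. Use the section $s(\gamma)+ku+L\mapsto s(\gamma)+ku$ for
$K\subset L$, and the section $\gamma\mapsto s(\gamma)+L$ for $L\subset B$.
Then \eqref{Lambda} shows that $\Lambda_{K,B}$ is the composite of
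$\Lambda_{K,L}\colon P_K\to P_L((t_v))$ with $\Lambda_{L,B}$ applied to the
coefficients. Since $X$ is admissible on $L$, we get
\begin{equation}\label{expand}
  Y\in\Lambda_{L,B}X_L+t_vP_B((t_u))[[t_v]].
\end{equation}

Write $Y=Y'/\Pi$, where $Y'$ is a power series and $\Pi$ is a product of as few
non-zero linear forms as possible. If $t_v$ occurs in $\Pi$, then
\eqref{expand} shows that $Y'=\Pi Y$ vanishes at $t_v=0$. So $t_v$ divides
$Y'$, contrary to minimality. As $v$ was arbitrary, $Y$ is a power series. Now
\eqref{expand} gives $\Lambda_{L,B}X_L=Y|_{t_v=0}$. This is a power series
whose constant term $Y(0,0)$ does not depend on $L$.
\end{proof}

Let $\ep>1$ be a divisor of $e$. We say that a normalized series $h$ is
\emph{of type $\ep$} if all exponents occurring in $h(x)-x$ are congruent to $q$
modulo $\varphi(\ep)$. Equivalently, they are divisible by $\ep/p$ and congruent
to $1$ modulo $p-1$. In characteristic $p$ this implies
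\begin{equation}\label{type}
  h(z+kt)\equiv z+kh(t)\pmod{z^{\ep/p}},\qquad k\in\F_p.
\end{equation}

\begin{lemma}\label{change}
Let $h$ be of type $\ep$, and let $B\subset A$ satisfy $\ep B=0$. A short
element $X\in P_0$ is $f$-admissible on $B$ if and only if it is
$(f\circ h)$-admissible on $B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cyclic} we may assume that $B$ is cyclic. Then $|B|\le\ep$, and
the subgroups of $B$ form a chain, along which we argue by induction. Let
$K\subset L$ be consecutive subgroups. Suppose that $X$ is admissible on $K$ for
both series and that $X^f_K=X_K^{f\circ h}=Y$.

Let $\theta$ be the $R$-algebra automorphism of $P_L$ given by
$\beta_\gamma(z)\mapsto\beta_\gamma(h(z))$, acting coefficientwise on
$P_L((t))$. The map $\theta\Lambda^{f\circ h}_{K,L}$ is obtained
from~\eqref{Lambda} by replacing $z+t_v$ with $h(z+t_v)$. The element $Y$ is
short by Lemma~\ref{short}, and $|K|\le\ep/p$. Hence \eqref{type} gives
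$$
  \theta\Lambda^{f\circ h}_{K,L}Y
  =\bigl(\Lambda^f_{K,L}Y\bigr)\big|_{t\mapsto h(t)}.
$$
So $X$ is admissible on $L$ for both series or for neither, and in the first
case $\theta X_L^{f\circ h}=X_L^f$. If $L\ne B$, then $|L|\le\ep/p$, so
$h(z)\equiv z\pmod{z^{|L|}}$ and $\theta$ fixes all short elements. Thus
$X_L^{f\circ h}=X_L^f$, and the induction continues.
\end{proof}

\section{A lower bound for the dimension of a fixed point set with trivial
normal bundle}

For a divisor $\ep$ of $e$ put $A[\ep]=\{\chi\in A:\ep\chi=0\}$ and
$q_\ep=|A[\ep]|$. For $n\ge q$ let $\ep(n)$ be the largest divisor $\ep$ of $e$
such that $\varphi(\ep)$ divides $n+1-q$. Define
$$
  \delta(n)=\begin{cases}
    0, & \text{if } 1\le n<q,\\
    n-q+q_{\ep(n)}, & \text{if } n\ge q.
  \end{cases}
$$
For $n\ge q$ this is the right hand side of~\eqref{introbound}. We have
$\delta(n)\le n$, with equality exactly when $n\in J$.

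Take $R=\F_p[b_1,b_2,\ldots]$. Let $\deg_\delta$ be the degree of a polynomial
when $b_i$ has degree $\delta(i)$ and any further variables have degree zero,
with $\deg_\delta0=-\infty$. Put
$$
  f_0(x)=x+\sum_{1\le i<q}b_ix^{i+1},\qquad
  u_\ep(x)=\sum_{i\ge q,\ \ep(i)=\ep}b_ix^{i+1},
$$
\begin{equation}\label{fG}
  f_G=f_0\circ(x+u_1)\circ(x+u_p)\circ(x+u_{p^2})\circ\cdots\circ(x+u_e),
  \qquad \Psi=\psi_{f_G}.
\end{equation}
Let $\sigma$ have dimension $2n>0$. By~\eqref{genus}, the coefficients of the
polynomial $\Psi(\sigma)$ are characteristic numbers of $\sigma$ modulo $p$. It
is homogeneous of degree $n$ when $b_i$ is given degree $i$, and
\begin{equation}\label{triang}
  \Psi(\sigma)=-s_n(\sigma)\,b_n+(\text{a polynomial in }b_1,\ldots,b_{n-1}).
\end{equation}

\begin{theorem}\label{bound}
Let $G$ act on $M$ so that all fixed submanifolds have trivial normal bundles,
possibly of rank zero, and dimension at most $2d$, where $d\in\Z$. Then
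$\deg_\delta\Psi(M)\le d$.
\end{theorem}

\begin{proof}
Let $q=p^r$. Choose subgroups $0=K_0\subset K_1\subset\dots\subset K_r=A$ with
$|K_j|=p^j$ such that every $A[\ep]$ is among them, say $A[\ep]=K_{j(\ep)}$.
For $0\le j\le r$ put
$$
  R_j=R[\tau_j,\ldots,\tau_{r-1}],\qquad
  \pi_j(x)=\prod_{l=j}^{r-1}\bigl(1-(\tau_l/x)^{p-1}\bigr)^{p^l},
$$
so that $R_r=R$ and $\pi_r=1$. The Laurent polynomial $\pi_j$ has a pole of
order $q-p^j$, and all its exponents of $x$ are divisible by $(p-1)p^j$. Since
$x^{q+1}$ divides $u_\ep$, each $x+u_\ep\pi_j$ is a normalized series. Define
two normalized series over $R_j$ by making the following replacements
in~\eqref{fG}:
$$
  f^{(j)}:\ \ u_\ep\mapsto u_\ep\pi_j,\qquad\qquad
  g^{(j)}:\ \ u_\ep\mapsto u_\ep\pi_{\max(j,j(\ep))}.
$$
Put $X^{(j)}=X_0(M,g^{(j)})$, which is short by~\eqref{X0}. Setting $\tau_j=0$
turns $f^{(j)}$, $g^{(j)}$, $X^{(j)}$ into $f^{(j+1)}$, $g^{(j+1)}$,
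$X^{(j+1)}$. Also $f^{(r)}=g^{(r)}=f_G$.

\smallskip
(a) \emph{For $j<r$ the element $X^{(j)}$ is $f^{(j)}$-admissible on
$K_{j+1}$.}

It is $g^{(j)}$-admissible by Lemma~\ref{loc}. The composites $f^{(j)}$ and
$g^{(j)}$ begin with the same factors, namely $f_0$ and those with
$j(\ep)\le j$. Let $\eta$ be the exponent of $K_{j+1}$. If $j(\ep)>j$, then
$K_{j+1}\subset A[\ep]$, so $\eta$ divides both $\ep$ and $p^{j+1}$. Hence
$\varphi(\eta)$ divides both $\varphi(\ep)$ and $(p-1)p^j$. The exponents in
$u_\ep$ are congruent to $q$ modulo $\varphi(\ep)$, so all the remaining factors
of both composites are of type $\eta$. By Lemma~\ref{change} we may remove those
of $g^{(j)}$ one at a time and then append those of $f^{(j)}$. This proves~(a).

We can therefore define, over the ring $R_j$,
$$
  Y_j=\bigl(X^{(j)}\bigr)^{f^{(j)}}_{K_j}\in P_{K_j},\qquad 0\le j\le r.
$$
Here $Y_0=X^{(0)}$, and $Y_r=\Psi(M)$ by Lemma~\ref{loc}.

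\smallskip
(b) \emph{$\deg_\delta Y_0\le d$.}

Consider the normalized series in which, for every $l$, the coefficient of
$x^{l+1}$ has $\delta$-degree at most $l$. They are closed under composition,
and $f_0$ is one of them. So is $x+u_\ep\pi_{j(\ep)}$: it is linear in the
$b_i$, and $b_i$ occurs in the coefficient of $x^{l+1}$ only if
$l\ge i-(q-q_\ep)=\delta(i)$. Hence $g^{(0)}$ is such a series.
By~\eqref{genus}, $\deg_\delta\psi_{g^{(0)}}(F)\le\frac12\dim F$ for every
manifold $F$. Now (b) follows from~\eqref{X0}.

\smallskip
(c) \emph{$\deg_\delta Y_{j+1}\le\deg_\delta Y_j$.}

Write $\Lambda$ for $\Lambda_{K_j,K_{j+1}}$, taken over $R_j$. Let $\rho$ be
the substitution $\tau_j=t$. It is a ring homomorphism on Laurent series in $t$
whose coefficients are polynomials in $\tau_j$. By~(a), $\Lambda^{f^{(j)}}Y_j$
is a power series in $t$, and its value at $t=\tau_j=0$ is $Y_{j+1}$. Therefore
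$Y_{j+1}$ is the coefficient of $t^0$ in $\rho\Lambda^{f^{(j)}}Y_j$.

Each $u_\ep\pi_j$ is divisible by $W(x)=(x^{p-1}-\tau_j^{p-1})^{p^j}$ in
$R_j[[x]]$, so $f^{(j)}\equiv f_0\pmod W$. For $k\in\F_p^*$ the polynomial
$\rho W(z+kt)$ is divisible by $z^{p^j}$. Hence
$$
  \rho\,\frac1{f^{(j)}(z+kt)}\equiv\frac1{f_0(z+kt)}\pmod{z^{p^j}}.
$$
Since $Y_j$ is short by Lemma~\ref{short}, we obtain
$\rho\Lambda^{f^{(j)}}Y_j=\rho\Lambda^{f_0}Y_j$. The map $\rho\Lambda^{f_0}$ is
$R$-linear. The only variables $b_i$ that it introduces are
$b_1,\ldots,b_{q-1}$, and these have $\delta$-degree zero. This proves~(c), and
the theorem follows from (b) and~(c).
\end{proof}

\begin{remark}
Triviality of the normal bundles was used only through~\eqref{X0}. It is
therefore enough to assume that their eigenbundles have zero Chern classes
modulo~$p$.
\end{remark}

\section{Generators of the ring $\OU\otimes\Z/p$ with small fixed point sets}

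We recall two facts due to Milnor and Novikov (see~\cite{Ad,St}). The ring
$\OU$ is generated by the projective spaces and the Milnor hypersurfaces
$H_{i,j}\subset\C P^i\times\C P^j$, $2\le i\le j$. Classes $y_n$ of dimension
$2n$, $n\ge1$, are polynomial generators of $\OU\otimes\Z/p$ if and only if
\begin{equation}\label{crit}
  s_n(y_n)\not\equiv0\ \begin{cases}
    \bmod\ p^2, & \text{if $n+1$ is a power of $p$},\\
    \bmod\ p, & \text{otherwise.}
  \end{cases}
\end{equation}
The abelian case of the next lemma is known (see~\cite{H2}).

\begin{lemma}\label{isolated}
Let $G$ be a finite $p$-group and $n\ge1$. If $G$ is non-abelian, or if
$n<|G|$, then every class of dimension $2n$ contains a manifold on which $G$
acts with finitely many fixed points.
\end{lemma}

\begin{proof}
The property is preserved by sums, negatives and products. So it suffices to
consider $\C P^m$ and $H_{i,j}$ with $i+j-1=m$, where $1\le m\le n$. Let $W$ be
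a representation containing each one-dimensional character at most once. Then
$\PP(W)$ and $\PP(W^*)$ have finitely many fixed points. If $V\subset W$ is a
subrepresentation, $\dim V=i+1$ and $\dim W=j+1$, the same holds for
$$
  H_{i,j}=\{([v],[\xi])\in\PP(V)\times\PP(W^*):\ \xi(v)=0\}.
$$
We need such representations of dimension at most $n+1$. If $G$ is abelian and
$n<|G|$, we take sums of distinct characters.

Let $G$ be non-abelian, and let $U$ be an irreducible representation of the
least dimension $a>1$. The dimensions of the irreducible representations are
powers of $p$, and their squares add up to $|G|$. Hence the number of
one-dimensional characters is divisible by $a^2$, and so it exceeds $2(a-1)$.
A representation of any given dimension can be formed from copies of $U$ and at
most $a-1$ characters. We form $V$ and its complement in $W$ in this way, with
all the characters distinct.
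\end{proof}

The other generators will be fibre bundles. Let $N^{2m}$, $m\ge1$, be an almost
complex $S^1$-manifold. For $n\ge m$ define the integer $\lambda_n(N)$ by
$$
  \int_N\sum_jx_j^n=\lambda_n(N)\,t^{n-m}\in H^*(BS^1;\Z)=\Z[t],
$$
where the $x_j$ are the equivariant tangent Chern roots. For a unitary
representation $V$ of a compact group, with unit sphere $\mathbb S(V)$, put
$$
  E(V,N)=(\mathbb S(V)\times N)\big/\bigl((\zeta v,y)\sim(v,\zeta y),\
  \zeta\in S^1\bigr).
$$
This is an almost complex manifold fibred over $\PP(V)$ with fibre $N$, and the
group acts on it through $V$. When the group is $S^1$ and $V$ is the sum of the
trivial and the standard characters, we denote the $S^1$-manifold $E(V,N)$ by
$\Gamma N$. This is the circle version of a construction of Conner and
Floyd~\cite{CF}.

\begin{lemma}\label{bundle}
{\rm(a)} If $\dim E(V,N)=2n$, then $s_n(E(V,N))=\pm\lambda_n(N)$.

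{\rm(b)} If $n>m$, then $\lambda_n(\Gamma N)=\pm\lambda_n(N)$.

{\rm(c)} Let $V$ be a sum of distinct characters $\chi$ of a finite group $G$.
Suppose that for each of them the fixed submanifolds of $\chi(G)\subset S^1$ in
$N$ have trivial normal bundles. Then the fixed submanifolds of $G$ in $E(V,N)$
have trivial normal bundles and dimension at most $2m$.
\end{lemma}

\begin{proof}
The tangent bundle of $E(V,N)$ is the sum of the vertical bundle and the
pull-back of $T\PP(V)$. The class $\sum x_j^n$ is additive, and the second
summand contributes zero to its integral along the fibre, because $m\ge1$. The
first summand contributes $\lambda_n(N)c^{n-m}$, where $c$ is a generator of
$H^2(\PP(V);\Z)$. This gives~(a).

For $\Gamma N$ the same integral is an equivariant class on $\C P^1$. Over one
fixed point the fibre is $N$ with the given action, and the class restricts to
$\lambda_n(N)t^{n-m}$. Over the other the action on the fibre is trivial, and
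the class restricts to zero since $n>m$. Localization on $\C P^1$ gives~(b).

In~(c) the fixed points of $\PP(V)$ correspond to the summands $\chi$, and $G$
acts on the fibre over such a point through $\chi$. The normal bundle of this
fibre is its product with the tangent representation of $\PP(V)$ at the point.
This gives~(c).
\end{proof}

\begin{theorem}\label{generators}
Let $G$ be an abelian $p$-group of order $q>1$ and exponent $e$. There are
$G$-manifolds $Q_n$ of dimension $2n$, $n\ge1$, with the following properties.
\begin{enumerate}
\item Their classes $y_n$ are polynomial generators of $\OU\otimes\Z/p$.
\item The fixed submanifolds of $Q_n$ have trivial normal bundles and dimension
at most $2\delta(n)$.
\item The action on $Q_n$ is simple if $n\notin J$ or if $n+1$ is a power of
$p$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n<q$ apply Lemma~\ref{isolated}. If $n\in J$ and $n+1$ is not a power of
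$p$, take any generator with the trivial action. In the remaining cases put
$\ep=1$ if $n+1$ is a power of $p$, and $\ep=\ep(n)$ otherwise. Then $\ep<e$,
and the number $d=n-q+q_\ep$ satisfies $q_\ep\le d<n$ and $d\le\delta(n)$.

Suppose that we have a linear circle action on $N=\C P^m$, $1\le m\le d$, whose
weights $w_0,\ldots,w_m$ are distinct modulo $p\ep$. Every cyclic $p$-subgroup
of $S^1$ of order greater than $\ep$ has finitely many fixed points in $N$. By
Lemma~\ref{bundle}(c), its fixed submanifolds in $\Gamma^{d-m}N$ have trivial
normal bundles. Let $V$ be the sum of the trivial character of $G$ and all
characters outside $A[\ep]$, and put
$$
  Q_n=E(V,\Gamma^{d-m}N).
$$
Its dimension is $2(q-q_\ep+d)=2n$. By Lemma~\ref{bundle}, its fixed
submanifolds have trivial normal bundles and dimension at most $2d$, and
$s_n(Q_n)=\pm\lambda_n(N)$. It remains to choose $N$ so that $\lambda_n(N)$
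satisfies~\eqref{crit}. Localization and the Lagrange interpolation formula give
\begin{equation}\label{lambda}
  \lambda_n(N)=\sum_{i=0}^m\frac{\sum_j(w_j-w_i)^n}{\prod_{j\ne i}(w_j-w_i)}
  =\sum_{j=0}^m\mathbf h_{n-m}(w_j-w_0,\ldots,w_j-w_m),
\end{equation}
where $\mathbf h_k$ is the complete symmetric polynomial of degree $k$. Note
that $\ep(n)\ge2$ when $p=2$.

\smallskip
\emph{Case 1: $\ep=1$ and $n$ is odd.} Take $\C P^1$ with weights $0,1$. Then
$\lambda_n=2$. Either $p$ is odd, or $p=2$ and $n+1$ is a power of $2$. In both
cases \eqref{crit} holds.

\smallskip
\emph{Case 2: $\ep=1$ and $n$ is even.} Now $p$ is odd and $d=n-q+1$ is even,
so $d\ge2$. Let $N_k$ be $\C P^2$ with weights $0,1,k$, where $2\le k\le p-1$.
Formula~\eqref{lambda} gives $k(k-1)\lambda_n(N_k)=k^{n+1}-(k-1)^{n+1}-1$, so
$$
  \sum_{k=2}^lk(k-1)\lambda_n(N_k)=l^{n+1}-l,\qquad 2\le l\le p-1.
$$
If $n+1$ is a power of $p$, take $l=p-1$. The right hand side is then $-p$
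modulo $p^2$. Otherwise $p-1$ does not divide $n$, and the right hand side is
prime to $p$ when $l$ is a primitive root. In both cases some $N_k$
satisfies~\eqref{crit}.

\smallskip
\emph{Case 3: $1<\ep<e$.} Here $p-1$ divides $n$, and $a=\ep/p$ is the largest
power of $p$ dividing $n+1$. Take $m=a+1$, so that $m\le\ep\le q_\ep\le d$, and
take the weights $1,0,p,2p,\ldots,ap$. They are distinct modulo $p\ep$.
Reducing~\eqref{lambda} modulo $p$ and using $(-1)^n\equiv1$, we obtain
$$
  \lambda_n(N)\equiv\binom{n-1}{m-1}+(-1)^{n-m}m
  \equiv\binom{n-1}a-\binom{-2}a\pmod p.
$$
This is the coefficient of $z^a$ in $(1+z)^{-2}\bigl((1+z)^{n+1}-1\bigr)$.
Since $(1+z)^{n+1}\equiv(1+z^a)^{(n+1)/a}$, it is congruent to $(n+1)/a$, which
is prime to $p$.
\end{proof}

\section{Description of the ideal $S(G)$ by characteristic numbers and some
corollaries}

\begin{theorem}\label{main}
Let $G\ne1$ be a finite group, and let $\sigma\in\OU$ have dimension $2n$.

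{\rm(a)} Let $G$ be an abelian $p$-group of order $q$ and exponent $e$. Then
$\sigma$ contains a manifold with a simple $G$-action if and only if
$\bar s_\omega(\sigma)\equiv0\pmod p$ for every partition $\omega$ of $n$ all of
whose parts have the form $q-1+l\varphi(e)$, $l\ge1$. For $n=0$ the condition
means that $p$ divides $\sigma$.

{\rm(b)} If $G$ is a non-abelian $p$-group, then $\sigma\in S(G)$ if and only if
$n>0$ or $p$ divides $\sigma$.

{\rm(c)} If $|G|$ is not a prime power, then $S(G)=\OU$.

In {\rm(b)} and {\rm(c)} the action can be chosen with finitely many fixed
points.
\end{theorem}

\begin{proof}
(a) Let $h(x)=x+u_e(x)=x+\sum_{i\in J}b_ix^{i+1}$. By~\eqref{genus}, the
assertion is that $S(G)=\ker\psi_h$.

\emph{Necessity.} If $G$ acts simply on $M^{2n}$, then
$\deg_\delta\Psi(M)\le n-1$ by Theorem~\ref{bound}. The polynomial $\psi_h(M)$
is obtained from $\Psi(M)$ by setting $b_i=0$ for $i\notin J$. Since
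$\delta(i)=i$ for $i\in J$, each of its monomials has $\delta$-degree $n$. So
$\psi_h(M)=0$.

\emph{Sufficiency.} Let $J'$ be the set of $i\in J$ such that $i+1$ is not a
power of $p$. The ideal $S(G)$ contains $p$, the class of an orbit with $p$
points. By Theorem~\ref{generators} it also contains $y_i$ for all $i\notin J'$.
Hence the $\F_p$-algebra $\OU/S(G)$ is generated by the $y_i$ with $i\in J'$.
By \eqref{triang} and~\eqref{crit}, their images under $\psi_h$ are
algebraically independent. So $\psi_h$ is injective on $\OU/S(G)$.

(b) For $n>0$ this is Lemma~\ref{isolated}. For $n=0$ a simple action has no
fixed points. Every non-trivial orbit has length divisible by $p$, and there is
an orbit of length~$p$.

(c) The Sylow subgroups $H$ of $G$ are proper, and their indices have greatest
common divisor $1$. So $1\in\OU$ is an integer combination of the orbits $G/H$,
which have no fixed points. Now multiply by any manifold with the trivial
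action.
\end{proof}

From now on $G$ is an abelian $p$-group of order $q>1$ and exponent $e$. Write
the formal group law of $\OU$ and its power system as
$$
  F(u,v)=u+v+\sum_{i,j\ge1}\alpha_{ij}u^iv^j,\qquad
  [u]_k=ku+\sum_{n\ge1}\alpha_n^{(k)}u^{n+1}.
$$
Over any ring, the genus~\eqref{genus} takes $F(u,v)$ to
$f(f^{-1}(u)+f^{-1}(v))$ (see~\cite{Ad}). It follows that
\begin{equation}\label{sn}
  s_n(\alpha_{i,n+1-i})=-\binom{n+1}i,\qquad s_n(\alpha_n^{(k)})=k-k^{n+1}.
\end{equation}
It also follows that each $\alpha_n^{(p)}$ lies in the ideal $I(p)\subset\OU$
of classes all of whose Chern numbers are divisible by $p$.

\begin{corollary}\label{fgl}
The ideal $S(G)$ is generated by $p$, the coefficients $\alpha^{(k)}_n$ with
$k\ge2$ and $n\ge1$, and the coefficients $\alpha_{ij}$ with $i<e/p$ or
$i+j\le q$.
\end{corollary}

\begin{proof}
The series $h=x+u_e$ satisfies $h(kx)=kh(x)$ and
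$h(x)\equiv x\pmod{x^{q+1}}$, and it satisfies~\eqref{type} with $\ep=e$. So
$\psi_h$ takes $[u]_k$ to $ku$, and it takes $F(u,v)$ to a series that equals
$u+v$ both modulo $u^{e/p}$ and modulo terms of degree greater than $q$. Hence
the listed elements lie in $\ker\psi_h=S(G)$.

By the sufficiency argument above, it remains to find among them a class
satisfying~\eqref{crit} for each $n\notin J'$. We use~\eqref{sn}. If $n+1$ is a
power of $p$, take $\alpha_n^{(p)}$. If $p-1$ does not divide $n$, take
$\alpha_n^{(k)}$ with $k$ a primitive root modulo $p$. In the remaining case
either $n<q$ or $e/p$ does not divide $n+1$. Then take $\alpha_{i,n+1-i}$, where
$i$ is the largest power of $p$ dividing $n+1$.
\end{proof}

\begin{remark}
For $G=\Z/p$ the set $J$ consists of the multiples of $p-1$ greater than $p-1$.
The criterion of~\cite{P} uses tangent numbers and also allows the part $p-1$.
The two criteria agree. Indeed, the generators in Corollary~\ref{fgl} are then
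annihilated by every $\psi_f$ for which $f(x)/x$ is a series in $x^{p-1}$,
because such an $f$ commutes with multiplication by $\F_p$ and is additive up to
degree $p$. So the part $p-1$ may be allowed. These series $f(x)/x$ are closed
under taking reciprocals, so normal numbers may then be replaced by tangent
ones.
\end{remark}

The next statement extends Kasparov's result~\cite{Ka}.

\begin{corollary}\label{small}
Put $n_0=q-1+\varphi(e)$. Every class of dimension $2n$, $0<n<n_0$, contains a
manifold with a simple $G$-action. A class of dimension $2n_0$ does so if and
only if $p$ divides $s_{n_0}$, and this condition defines a subgroup of
index~$p$.
\end{corollary}

\begin{proof}
The least element of $J$ is $n_0$. Since $q<n_0+1<2q$, the number $n_0+1$ is not
a power of $p$, so $s_{n_0}$ takes a value prime to $p$.
\end{proof}

We now show that the bound of Theorem~\ref{bound} is the only restriction that
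the Chern numbers modulo $p$ impose on the dimension of the fixed point set.

\begin{theorem}\label{dimension}
For a homogeneous class $\sigma\in\OU$ and an integer $d\ge0$ the following
conditions are equivalent.
\begin{enumerate}
\item The class $\sigma$ has the same Chern numbers modulo $p$ as a $G$-manifold
whose fixed submanifolds have trivial normal bundles and dimension at most $2d$.
\item $\deg_\delta\Psi(\sigma)\le d$.
\item Modulo $I(p)$, the class $\sigma$ is a linear combination of monomials
$y_{n_1}\cdots y_{n_k}$ with $\delta(n_1)+\dots+\delta(n_k)\le d$, in which no
$n_i+1$ is a power of $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Psi$ vanishes on $I(p)$, Theorem~\ref{bound} shows that (1)
implies~(2). Sums of products of the manifolds $Q_n$ show that (3) implies~(1).

Assume~(2). By \eqref{crit} and~\eqref{sn}, the generators $y_{p^k-1}$ may be
replaced by the classes $\alpha^{(p)}_{p^k-1}\in I(p)$. So $\sigma$ is congruent
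modulo $I(p)$ to a polynomial $\Theta$ over $\F_p$ in those $y_n$ for which
$n+1$ is not a power of $p$. For such $n$ we have
$\deg_\delta\Psi(y_n)\le\delta(n)$ by Theorems~\ref{bound}
and~\ref{generators}. By~\eqref{triang}, the part of $\Psi(y_n)$ of
$\delta$-degree $\delta(n)$ is a non-zero multiple of $b_n$ plus a polynomial in
$b_1,\ldots,b_{n-1}$. These leading parts are algebraically independent. Hence
$\deg_\delta\Psi(\sigma)$ is the maximum of $\sum\delta(n_i)$ over the monomials
of $\Theta$, and (3) follows.
\end{proof}

\begin{corollary}\label{indec}
Suppose that $s_n(M^{2n})$ is prime to $p$ and that $G$ acts on $M$ so that the
fixed submanifolds have trivial normal bundles. Then $M^G$ has a component of
dimension at least $2\delta(n)$. The bound is attained for every $G$ and every
$n$ such that $n+1$ is not a power of $p$.
\end{corollary}

\begin{proof}
By~\eqref{triang}, the monomial $b_n$ occurs in $\Psi(M)$, so
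Theorem~\ref{bound} applies. The bound is attained by $Q_n$.
\end{proof}

Finally, we compare two groups of the same order. The first obstruction in
positive dimension occurs at $n_0=10$ for $(\Z/3)^2$ and at $n_0=14$ for
$\Z/9$. Since $s_{10}(\C P^{10})=11$, the space $\C P^{10}$ is cobordant to a
manifold with a simple action of $\Z/9$, but not to one with a simple action of
$(\Z/3)^2$. For $\Z/9$ we have $\delta(10)=4$, so every such action has a fixed
submanifold of real dimension at least $8$. By contrast, $\C P^{10}$ has a
linear action of $\Z/9$ whose fixed submanifolds are points and projective
lines.

\end{document}
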